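\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\MM}{\mathsf M}
\newcommand{\sm}{\operatorname{softmax}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}

\title{On the Exact Complexity of Transformers in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

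\begin{abstract}
Consider a transformer with $L$ layers, $H$ heads per layer, input length $N$ and head dimension $m=N^a$. Evaluating its heads one at a time takes $LHN^{\omega(1,a,1)+o(1)}$ operations, where $\omega(\cdot,\cdot,\cdot)$ is the rectangular matrix multiplication exponent. Saha, Xu, Ye and Yu showed that this is optimal for arithmetic circuits with $\exp$ and $\ln$ gates when $a=1$ and $\omega>2$. For smaller $a$ they obtained only the exponent $\omega(1,a,a)$. They asked whether the gap can be closed, a question that was open even for one head.

We close the gap. For every $m\ge2$, circuits of size $\Omega(LHN^{\omega(1,a,1)})$ are necessary, with no hardness hypothesis and no assumption on $\omega$. The bound holds even if the circuit may depend on the weights. For the usual architecture, with linear embedding maps and concatenated heads, it holds for almost all weights whenever $m\le N/8$. We also determine the number of $\exp$ and $\ln$ gates needed for such a transformer: it is exactly $LHN(N-1)$. The proofs use Ax's theorem on the transcendence of exponentials to show that any exact circuit computes all attention scores of all layers, up to linear combinations.
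\end{abstract}

\section{Introduction}

An attention head \cite{VSP17} maps $N$ tokens to query, key and value matrices $Q,K,V$ and returns $\sm(QK^\top)V$. A transformer applies $L$ layers of $H$ such heads. If the heads have dimension $m=N^a$, each one can be evaluated with two rectangular matrix products and $N^2$ exponentials, for a total cost of $LHN^{\omega(1,a,1)+o(1)}$.

Saha, Xu, Ye and Yu \cite{SXYY26} asked whether the heads can share work, and gave negative answers at the two ends of the range of $m$. For $m=\Theta(\log N)$, they showed that even approximating the output takes $LHN^{2-o(1)}$ time under the $3$-$\mathsf{OV}$ Hypothesis, which follows from \textsf{SETH}. For $m=\Theta(N)$, they showed that an \emph{extended arithmetic circuit} (eAC), that is, one with gates $+,-,\times,/,\exp,\ln$, needs size $LHN^{\omega-o(1)}-O(LHN^2)$.

Between the two ends, their method gives only $LHN^{\omega(1,a,a)-o(1)}$. They left the following question open, and noted that no reduction from $N\times m\times N$ matrix multiplication to even one head was known \cite[Section 6]{SXYY26}.

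\begin{center}
\textbf{Question 1:} \emph{Is size $LHN^{\omega(1,a,1)}$ necessary for every dimension $m=N^a$?}
\end{center}

There is a second limitation. In the circuit lower bound of \cite{SXYY26}, the token matrix is a constant and the matrices being multiplied are the weights. A deployed model has fixed weights, which can be preprocessed, and varying tokens.

\begin{center}
\textbf{Question 2:} \emph{Does a given transformer remain hard when its weights are known in advance?}
\end{center}

We answer both questions affirmatively in the eAC model.

\subsection{Our Contributions}

Our first theorem is set in the model of \cite{SXYY26}. The outputs of the heads are summed, and each embedding map is an eAC of size $O(m)$ per token.

\begin{theorem}[Informal Theorem \ref{thm:sum}]\label{thm:sum-intro}
For all $N,m\ge2$ and all $L,H\ge 1$, there is a transformer with summation aggregation, embedding dimension $m=N^a$ and no MLPs such that every eAC computing it has size at least
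\[
\tfrac1{32}\,LHN^{\omega(1,a,1)}.
\]
\end{theorem}

This matches the upper bound for every $a$. At $a=1$ it gives $\Omega(LHN^\omega)$, without the $o(1)$ loss or the assumption $\omega>2$. For every $a<1$ it raises the exponent of \cite{SXYY26} by at least $(1-a)/(1+a)$.\footnote{Write $(1,a,a)$ as a convex combination of $(1,a,1)$, $(1,1,a)$ and $(1,0,0)$, with weight $(1-a)/(1+a)$ on the last. Then use the convexity and symmetry of $\omega(\cdot,\cdot,\cdot)$, together with $\omega(1,0,0)=1$ and $\omega(1,a,1)\ge2$.} For example, at $m=\sqrt N$ the earlier exponent is at most $25/16$ by \cite{Uzn26}, and ours is $2$.

The embedding maps in Theorem \ref{thm:sum-intro} use exponentials. Our second theorem concerns linear embedding maps, and it applies to nearly every transformer of this kind.

\begin{theorem}[Informal Theorem \ref{thm:linear}]\label{thm:linear-intro}
Let $T$ be a transformer with linear embedding maps and head dimension $m=N^a$, where $2\le m<N$. Suppose that it has no MLPs, or residual ReLU MLPs. For almost all weights, every eAC that computes $T$ on some open set satisfies the following.
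\begin{enumerate}
\item It has at least $LHN(N-1)$ gates of type $\exp$ or $\ln$. This holds for both summation and concatenation aggregation, and the number is optimal.
\item For concatenation aggregation and $m\le N/8$, it has size at least $\frac1{64}LHN^{\omega(1,a,1)}$.
\end{enumerate}
\end{theorem}

The conditions on the weights are explicit. Part 2 holds, for instance, for certain $0/1$ weights that are the same in every layer, and padding extends this example to all $m=O(N)$. Part 2 cannot be extended to summation aggregation unless $\omega(1,a,1)=2$, because linear heads that are summed do share work (Appendix \ref{app:aggregation}).

All of our lower bounds concern exact computation. They strengthen the circuit lower bound of \cite{SXYY26}. They are incomparable with its conditional lower bound, which tolerates error.

\subsection{Technical Overview}

The proof in \cite{SXYY26} adds an $N\times N$ matrix of new variables to the scores $QK^\top$ of each head. It then differentiates in these variables, using the Baur--Strassen theorem \cite{BS83}. The new variables enter through the queries, so this needs $m\ge N$. We keep the idea of perturbing the scores, but obtain the perturbations in a different way.

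\paragraph{Every Circuit Computes the Scores.}
By Ax's theorem \cite{Ax71}, the only algebraic relations that the $\exp$ and $\ln$ gates of a circuit introduce are those implied by $e^{u+u'}=e^ue^{u'}$. Hence we may shift the exponents in a circuit, infinitesimally and in any linearly consistent way, without disturbing any identity between its gates.

Now run an arbitrary circuit $\cC$ next to the standard algorithm. Suppose some score is not a rational combination of the exponents in $\cC$. Then there is a consistent shift that moves this score and leaves $\cC$ unchanged. Since the two outputs are equal, the output of the standard algorithm does not move either. A direct calculation shows that this is impossible, once each row of scores is normalized to have last entry $0$. So the exponents in $\cC$ span all $LHN(N-1)$ normalized scores.

\paragraph{From Scores to Matrix Products.}
Tensor rank does not charge for linear combinations, so we can argue as if $\cC$ computed the scores. We take as coordinates the inputs together with a maximal independent set of $\exp$ and $\ln$ gates. In these coordinates each gate contributes at most two rank-one matrices to a space containing the Hessians of all gates. If the queries and keys are algebraically independent, the Hessians of the scores yield $LH$ disjoint matrix multiplication tensors.

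\paragraph{Many Layers.}
With fixed weights, every layer is a function of the same input matrix. Nevertheless, the inputs to different layers are \emph{algebraically} independent, because each layer introduces new exponentials. This is the only kind of independence that the Hessian argument needs.

\subsection{Further Related Work}

\paragraph{Algorithms and Hardness for Attention.}
Conditional lower bounds for one head appear in \cite{KWH23,AS23,GHSXY26,HAPTP26}. In particular, \cite{GHSXY26} obtains the exponent $\omega(1,a,1)$ from a generalized $\mathsf{OV}$ hypothesis. The Exponential Time Hypothesis, which \textsf{SETH} implies, has recently been reported false (see the account in \cite{Fis26}). This does not by itself refute the $\mathsf{OV}$ hypotheses, but it is a reason to seek unconditional bounds.

Approximate attention can be computed in subquadratic time for small entries \cite{AS23} and in fixed dimension \cite{GHSXY26,HC26}. In dimension two, near-linear time suffices for inverse-polynomial error \cite{HC26}, whereas Theorem \ref{thm:linear-intro} shows that exact evaluation is quadratic. For matrix multiplication, the recent bounds are $\omega\le9/4$ \cite{Ope26} and $\omega(1,1/2,1)=2$ \cite{Uzn26}. Our lower bounds do not rely on them.

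\paragraph{Circuits with Transcendental Gates.}
Grigoriev, Singer and Yao \cite{GSY95} showed that $\exp$ and $\ln$ give no savings over root extraction in computing expressions built from radicals. Several of our tools are known or adapt known arguments. Lemma \ref{lem:structure} is a form of Risch's structure theorem \cite{Ris79}; see also \cite{Ros76}. Extending derivations with the help of Ax's theorem, as in Lemma \ref{lem:derivation}, is a standard technique for exponential fields \cite{Kir10}. Lemma \ref{lem:hessian} adapts the second-order argument of Strassen \cite{Str73}, which \cite{SXYY26} extended to eACs. Our change is to work in coordinates that include gate values.

\section{Preliminaries}

\textbf{Notation.} We write $Z[i]$ for the $i$-th row of a matrix $Z$ and $Z[i,j]$ for its entries. If $Z$ has $N$ rows, then $\bar Z$ is the matrix with the $N-1$ rows $Z[j]-Z[N]$, $j<N$. Functions are \emph{independent modulo constants} if no nontrivial $\Q$-linear combination of them is constant.

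We use three facts about derivations in characteristic zero \cite[Chapter VIII, \S5]{Lan02}. A derivation of $F$ extends uniquely to any finite extension of $F$. It extends to $F(\xi)$, for $\xi$ transcendental, with any prescribed value at $\xi$. If it vanishes on a subfield, then it vanishes on all elements algebraic over that subfield.

\subsection{Arithmetic Circuits}

\begin{definition}
An \emph{extended arithmetic circuit} (eAC) $\cC$ is a sequence of gates. Each gate applies one of $+,-,\times,/,\exp,\ln$ to inputs, real constants or earlier gates. Let $\tau(\cC)$ be the number of $\exp$ and $\ln$ gates, which we call \emph{transcendental}. Let $\mu(\cC)$ be the number of gates other than additions, subtractions and multiplications by a constant. We say that $\cC$ computes $f$ \emph{locally} if there is an open ball on which every gate is defined and the outputs equal $f$.
\end{definition}

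The size of $\cC$ is its number of gates, so it is at least $\mu(\cC)$. We identify a gate with the real-analytic function of the inputs $x=(x_1,\dots,x_n)$ that it computes on the ball. All fields below lie in the fraction field of the ring of real-analytic functions on the ball. Shrinking the ball does not affect algebraic relations.

Lower bounds for local computation also apply to real-RAM programs of bounded running time with comparisons and floors. Indeed, each value whose sign or floor is requested is analytic on the current ball, so the answer is constant on some smaller ball. On the last of these balls the program is an eAC.

\subsection{Transformers}

\begin{definition}
A \emph{transformer} of width $d$ and head dimension $m$ has heads $k=(\ell,h)\in[L]\times[H]$. Each head has query and key maps $\R^d\to\R^m$ and a value map $\R^d\to\R^d$. Applying them to the rows of $X^{(\ell-1)}$ gives matrices $Q_k,K_k,V_k$. On input $X^{(0)}\in\R^{N\times d}$ the transformer computes
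\[
Y^{(\ell)}=X^{(\ell-1)}+\sum_{h=1}^H\sm(Q_{\ell,h}K_{\ell,h}^\top)V_{\ell,h},
\qquad X^{(\ell)}=\Psi_\ell(Y^{(\ell)}),
\]
and outputs $X^{(L)}$. The softmax and the MLPs $\Psi_\ell:\R^d\to\R^d$ act on rows. The transformer has \emph{no MLPs} if every $\Psi_\ell$ is the identity.
\end{definition}

\emph{Summation aggregation} is the case $d=m$, and then $m$ is called the embedding dimension. In \emph{concatenation aggregation}, $d=Hm$ and the heads write to separate blocks of $m$ coordinates, possibly followed by an output projection. The embedding maps of a head are \emph{linear} if they are
\[
x\mapsto xW_Q,\qquad x\mapsto xW_K,\qquad x\mapsto xW_VW_O,
\]
with $W_Q,W_K,W_V\in\R^{d\times m}$ and $W_O\in\R^{m\times d}$.

We fix the weights, so the only input of a circuit is $X^{(0)}$. In \cite{SXYY26} the weights are inputs too. Substituting constants for them shows that our lower bounds hold in that setting as well.

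Subtracting a scalar from a row does not change its softmax. We therefore define the \emph{scores} of head $k$ to be the entries of the $N\times(N-1)$ matrix $S_k=Q_k\bar K_k^\top$. Row $i$ of the output of the head is
\begin{equation}\label{eq:head}
V_k[N]+\sum_{j<N}P_k[i,j]\,\bar V_k[j],
\qquad\text{where}\quad
P_k[i,j]=\frac{e^{S_k[i,j]}}{1+\sum_{j'<N}e^{S_k[i,j']}}.
\end{equation}
This formula uses $N(N-1)$ exponentials per head. Since $e^{S_k[i,j]}=P_k[i,j]/(1-\sum_{j'}P_k[i,j'])$, the $P_k[i,j]$ and the $e^{S_k[i,j]}$ generate the same field.

\subsection{Matrix Multiplication}

Let $\kappa\odot\langle n,m,n\rangle$ be the tensor of $\kappa$ independent $n\times m\times n$ matrix products. Let $R$ denote rank over $\R$, and let $\tilde R(t)=\lim_jR(t^{\otimes j})^{1/j}$ be the asymptotic rank. For $m=N^a$ put
\[
\MM(N,m)=N^{\omega(1,a,1)}=\tilde R(\langle N,m,N\rangle).
\]
See \cite{LR83,BCS97} for this identity and for the symmetry and convexity of $\omega(\cdot,\cdot,\cdot)$. The next lemma is a standard case of the asymptotic sum inequality \cite{Sch81,LR83}. A proof is in Appendix \ref{app:omitted}.

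\begin{lemma}\label{lem:asi}
For positive integers $\kappa,n,m',m$ and $N\ge2$,
\[
R(\kappa\odot\langle n,m',n\rangle)\ \ge\ \frac{\kappa\,\MM(N,m)}{2\lceil N/n\rceil^2\lceil m/m'\rceil}.
\]
\end{lemma}

\section{Tools for Algebraic Circuits}

We use the following special case of Ax's theorem.

\begin{theorem}[{\cite[Theorem 3]{Ax71}}]\label{thm:ax}
Let $u_1,\dots,u_r$ be real-analytic functions on a ball in $\R^n$ that are independent modulo constants. Then
\[
\trdeg_\R\R(u_1,\dots,u_r,e^{u_1},\dots,e^{u_r})\ \ge\ r+\rank(\partial u_t/\partial x_i)_{t,i}.
\]
\end{theorem}

\begin{corollary}\label{cor:ax}
Under the same assumptions, $\R(x,u_1,\dots,u_r,e^{u_1},\dots,e^{u_r})$ has transcendence degree at least $r$ over $\R(x)$.
\end{corollary}

\begin{proof}
For all but countably many $\theta\in\R$, the functions $u_1,\dots,u_r,\theta x_1,\dots,\theta x_n$ are independent modulo constants, because each nonzero vector of rational coefficients excludes at most one $\theta$. Their Jacobian has rank $n$. Theorem \ref{thm:ax} then gives transcendence degree at least $r+2n$ over $\R$. Removing the $n$ generators $e^{\theta x_i}$ leaves at least $r+n$.
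\end{proof}

\subsection{Essential Gates}

Fix an eAC $\cC$ that is defined on a ball. To its $t$-th transcendental gate we attach a pair $(u_t,v_t)$ with $v_t=e^{u_t}$. For an $\exp$ gate, $u_t$ is the argument and $v_t$ is the value. For a $\ln$ gate the roles are exchanged. Put
\[
A(\cC)=\R+\sum_t\Q\,u_t,\qquad E_t=\R(x,u_1,v_1,\dots,u_t,v_t),\qquad E(\cC)=E_{\tau(\cC)}.
\]
Every gate lies in $E(\cC)$. The argument of the $t$-th transcendental gate lies in $E_{t-1}$, so its value generates $E_t$ over $E_{t-1}$.

Call this gate \emph{redundant} if $u_t\in\R+\sum_{j<t}\Q u_j$, and \emph{fresh} otherwise. For a redundant gate there are $c\in\R$ and $q_j\in\Q$, with a common denominator $b$, such that
\begin{equation}\label{eq:redundant}
u_t=c+\sum_{j<t}q_ju_j,\qquad v_t^{\,b}=e^{bc}\prod_{j<t}v_j^{\,bq_j}.
\end{equation}

\begin{lemma}\label{lem:structure}
The value of the $t$-th transcendental gate is transcendental over $E_{t-1}$ if the gate is fresh, and algebraic over $E_{t-1}$ if it is redundant.
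\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:redundant}. So only fresh gates raise the transcendence degree, each by at most one. The $u_t$ of the fresh gates are independent modulo constants. By Corollary \ref{cor:ax}, the total increase is at least the number of fresh gates, so each of them contributes.
\end{proof}

\begin{lemma}\label{lem:derivation}
Let $\lambda:A(\cC)\to\Q$ be $\Q$-linear and zero on $\R$. There is a derivation $\delta$ of $E(\cC)$ that vanishes on $\R(x)$ and satisfies
\begin{equation}\label{eq:twist}
\delta v_t/v_t=\delta u_t+\lambda(u_t)\qquad\text{for all }t.
\end{equation}
\end{lemma}

\begin{proof}
We extend $\delta$ from $E_{t-1}$ to $E_t$, using Lemma \ref{lem:structure}. At a fresh gate we may prescribe $\delta$ of its value, and we do so by \eqref{eq:twist}. At a redundant gate the extension is unique, and \eqref{eq:redundant} gives
\[
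\frac{\delta v_t}{v_t}=\sum_{j<t}q_j\frac{\delta v_j}{v_j}=\sum_{j<t}q_j\bigl(\delta u_j+\lambda(u_j)\bigr)=\delta u_t+\lambda(u_t).\qedhere
\]
\end{proof}

A \emph{reference circuit} is an eAC $\cR$ without $\ln$ gates in which the arguments $s_1,\dots,s_r$ of the $\exp$ gates are independent modulo constants. By Lemma \ref{lem:structure}, the $e^{s_t}$ are then algebraically independent over $\R(x)$. For each $\lambda\in\Q^r$ there is a unique derivation $\delta_\lambda$ of $E(\cR)$ that vanishes on $\R(x)$ and satisfies
\[
\delta_\lambda e^{s_t}=e^{s_t}(\delta_\lambda s_t+\lambda_t)\qquad\text{for all }t.
\]
It maps each field $E_t$ of $\cR$ into itself. It measures the first-order effect of adding $\varepsilon\lambda_t$ to the argument of the $t$-th $\exp$ gate, for all $t$ at once.

Let $f$ be the tuple of outputs of $\cR$. We call $s_t$ \emph{essential} if every $\lambda\in\Q^r$ with $\delta_\lambda f=0$ has $\lambda_t=0$.

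\begin{theorem}\label{thm:transfer}
Suppose that an eAC $\cC$ and a reference circuit $\cR$ have the same outputs on a ball. Then every essential $s_t$ belongs to $A(\cC)$.
\end{theorem}

\begin{proof}
Let $\cG$ consist of the gates of $\cC$ followed by those of $\cR$. Suppose that $s_t\notin A(\cC)$. Choose a $\Q$-linear map $\lambda:A(\cG)\to\Q$ that vanishes on $A(\cC)$ and has $\lambda(s_t)=1$. Let $\delta$ be the derivation that Lemma \ref{lem:derivation} gives for $\cG$.

At each transcendental gate $(u,v)$ of $\cC$ we have $\delta v=v\,\delta u$. So if $\delta$ vanishes on the argument of the gate, it vanishes on the value. The same is true of arithmetic gates. By induction $\delta$ vanishes on all gates of $\cC$, and in particular $\delta f=0$.

On $E(\cR)$, however, $\delta$ equals $\delta_{\lambda'}$ for $\lambda'=(\lambda(s_1),\dots,\lambda(s_r))$. Since $\lambda'_t=1$, the argument $s_t$ is not essential.
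\end{proof}

\subsection{Hessians and Tensor Rank}

Let $\cG$ be an eAC on a ball and let $E=E(\cG)$. By Lemma \ref{lem:structure}, the inputs and the values of the fresh gates form a transcendence basis $\xi_1,\dots,\xi_p$ of $E$ over $\R$. The derivations $\partial/\partial\xi_1,\dots,\partial/\partial\xi_p$ extend uniquely to $E$. Let $\nabla g\in E^p$ and $\nabla^2g\in E^{p\times p}$ be the gradient and Hessian of $g\in E$ with respect to them. These are not the usual derivatives in $x$, since each fresh gate is now a variable of its own.

For column vectors $y,z$ write $y\circ z=yz^\top+zy^\top$. Then
\begin{equation}\label{eq:leibniz}
\nabla^2(fg)=f\,\nabla^2g+g\,\nabla^2f+\nabla f\circ\nabla g.
\end{equation}
Elements of $E$ that are algebraically independent over $\R$ have $E$-linearly independent gradients. To see this, complete them to a transcendence basis. The partial derivatives for that basis are $E$-linear combinations of the $\partial/\partial\xi_i$.

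We assign matrices of rank at most one to the gates counted by $\mu$, as follows.
\begin{itemize}
\item A product $fg$ receives the two summands of $\nabla f\circ\nabla g$.
\item A quotient $f/g$ receives the two summands of $\nabla(f/g)\circ\nabla g$.
\item A transcendental gate $(u,v)$ receives $\nabla v\,\nabla v^\top$.
\end{itemize}

\begin{lemma}\label{lem:hessian}
Let $\cC$ be an initial segment of $\cG$, and let $\Sigma$ be the $E$-span of the matrices assigned to the gates of $\cC$. Then $\nabla^2g\in\Sigma$ for every gate $g$ of $\cC$, and hence for every $g\in A(\cC)$.
\end{lemma}

\begin{proof}
We use induction on the gates. Inputs, constants and values of fresh gates have Hessian zero. Linear gates cause no difficulty. For a product we use \eqref{eq:leibniz}, and for a quotient we apply \eqref{eq:leibniz} to $f=(f/g)\,g$.

Now consider a redundant gate. The first equation in \eqref{eq:redundant} gives $\nabla^2u_t\in\Sigma$. The second gives $\nabla v_t/v_t=\sum_{j<t}q_j\nabla v_j/v_j$. Differentiating again,
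\[
\frac{\nabla^2v_t}{v_t}-\frac{\nabla v_t\nabla v_t^\top}{v_t^2}
=\sum_{j<t}q_j\left(\frac{\nabla^2v_j}{v_j}-\frac{\nabla v_j\nabla v_j^\top}{v_j^2}\right).
\]
Thus $\nabla^2v_t\in\Sigma$ as well.
\end{proof}

\begin{lemma}\label{lem:extract}
Let $\cA,\cB$ be subspaces of $E^p$ with $\cA\cap\cB=0$. For $k\in[\kappa]$, $i,j\in[n]$ and $t\in[m]$, let $y_{kit}\in\cA$ be linearly independent, and let $z_{kjt}\in\cB$ be linearly independent. Suppose that all the matrices $\sum_ty_{kit}\circ z_{kjt}$ lie in the span of $\rho$ fixed matrices of rank at most one and of the matrices $ww^\top$ with $w\in\cA\cup\cB$. Then $R(\kappa\odot\langle n,m,n\rangle)\le\rho$.
\end{lemma}

\begin{proof}
Let $\mathbf e_{kit}$ be the standard basis of $E^{\kappa nm}$. Choose a linear map $\Phi_1$ that kills $\cB$ and sends each $y_{kit}$ to $\mathbf e_{kit}$. Choose $\Phi_2$ that kills $\cA$ and sends each $z_{kjt}$ to $\mathbf e_{kjt}$.

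The map $Z\mapsto\Phi_1Z\Phi_2^\top$ does not increase rank, and it kills each $ww^\top$. It sends $\sum_ty_{kit}\circ z_{kjt}$ to $\sum_t\mathbf e_{kit}\mathbf e_{kjt}^\top$. These are the slices of $\kappa\odot\langle n,m,n\rangle$, so this tensor has a decomposition over $E$ with $\rho$ terms. The coefficients are finitely many quotients of analytic functions. Evaluating them at a point where no denominator vanishes gives a decomposition over $\R$.
\end{proof}

\subsection{Perturbing a Softmax}

The last tool will be used to show that scores are essential.

\begin{lemma}\label{lem:softmax}
Let $\delta$ be a derivation of a field that contains $F$ and the exponentials below, and suppose $\delta F\subseteq F$. Fix a row $i$ and a set of heads $k$ such that:
\begin{enumerate}
\item the entries of $V_k$ lie in $F$, and every row of $\bar V_k$ is nonzero;
\item the $e^{S_k[i,j]}$ are algebraically independent over $F$;
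\item $\delta e^{S_k[i,j]}=\sigma_{kj}\,e^{S_k[i,j]}$ with $\sigma_{kj}\in F$.
\end{enumerate}
Let $y$ be the sum of a vector $w\in F^d$ and the rows \eqref{eq:head} of these heads. If $\delta y=0$, then every $\sigma_{kj}$ is zero and $\delta w+\sum_k\delta V_k[N]=0$.
\end{lemma}

\begin{proof}
Write $P_{kj}=P_k[i,j]$. We have $\delta P_{kj}=P_{kj}(\sigma_{kj}-\sum_{j'}P_{kj'}\sigma_{kj'})$, and so
\[
\delta y=\delta w+\sum_k\delta V_k[N]
+\sum_{k,j}P_{kj}\bigl(\delta\bar V_k[j]+\sigma_{kj}\bar V_k[j]\bigr)
-\sum_{k,j,j'}P_{kj}P_{kj'}\,\sigma_{kj'}\bar V_k[j].
\]
This is a polynomial in the $P_{kj}$ with coefficients in $F^d$. The $P_{kj}$ are algebraically independent over $F$, so every coefficient vanishes. The coefficient of $P_{kj}^2$ is $-\sigma_{kj}\bar V_k[j]$, which gives the first claim. The constant coefficient gives the second.
\end{proof}

\section{Lower Bounds for Every Embedding Dimension}

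\begin{theorem}[Formal Theorem \ref{thm:sum-intro}]\label{thm:sum}
Let $N,m\ge2$ and $L,H\ge1$. There is a transformer $T$ with $d=m$, no MLPs and embedding maps computed by eACs of size $O(m)$ per token, such that every eAC $\cC$ computing $T$ locally satisfies
\[
\tau(\cC)\ge LHN(N-1)\qquad\text{and}\qquad\mu(\cC)\ge\tfrac1{32}LH\,\MM(N,m).
\]
\end{theorem}

For $m=N^a$, evaluating the heads separately gives an eAC of size $LHN^{\omega(1,a,1)+o(1)}$, so the second bound is tight.

To define $T$, let $\theta_k,\theta'_k$ be the natural logarithms of $2LH$ distinct primes. They are linearly independent over $\Q$. The query, key and value maps of head $k$ send a token $x$ to
\[
(e^{\theta_kx_1},\dots,e^{\theta_kx_{m-1}},0),\qquad
(e^{\theta'_kx_1},\dots,e^{\theta'_kx_{m-1}},0),\qquad
(0,\dots,0,x_1),
\]
respectively. The heads read only the first $m-1$ columns and write only to the last one. Hence every head acts as if it were applied to the input $X$. Row $i$ of the output is $X[i]$ plus the rows \eqref{eq:head} of all $LH$ heads. We call the entries in the first $m-1$ columns of the $Q_k$ and $K_k$ the \emph{features}.

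\begin{lemma}\label{lem:sum}
The features are algebraically independent over $\R(X)$. The scores are independent modulo constants, and they belong to $A(\cC)$ for every eAC $\cC$ that computes $T$ locally.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sum} assuming Lemma \ref{lem:sum}]
The $\Q$-vector space $A(\cC)/\R$ has dimension at most $\tau(\cC)$, and it contains $LHN(N-1)$ independent scores. This proves the first bound.

For the second, let $\cG$ first compute the features, using multiplications by constants and $\exp$ gates, and then run $\cC$. The features are values of fresh gates of $\cG$, so their Hessians vanish. By \eqref{eq:leibniz},
\[
\nabla^2S_k[i,j]=\sum_{t<m}\nabla Q_k[i,t]\circ\nabla\bar K_k[j,t].
\]
The scores lie in $A(\cC)\subseteq A(\cG)$. By Lemma \ref{lem:hessian}, their Hessians therefore lie in the span of at most $2\mu(\cC)$ matrices of rank at most one and of the matrices $\nabla v\nabla v^\top$, where $v$ is a feature.

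Let $\cA$ be spanned by the gradients of the query features, and $\cB$ by those of the key features. All these gradients are linearly independent. Lemma \ref{lem:extract}, applied with $i,j<N$, gives
\[
2\mu(\cC)\ge R\bigl(LH\odot\langle N-1,m-1,N-1\rangle\bigr).
\]
By Lemma \ref{lem:asi}, the right side is at least $LH\,\MM(N,m)/16$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
The functions $\theta_kX[i,t]$ and $\theta'_kX[i,t]$ are independent modulo constants. By Corollary \ref{cor:ax}, the features are algebraically independent over $\R(X)$.

Each score is a quadratic form in the features, and $S_k[i,j]$ is the only score that contains the monomial $Q_k[i,1]K_k[j,1]$. So the scores, together with the exponents of the features, are independent modulo constants. It follows that the circuit that computes the features and then evaluates \eqref{eq:head} is a reference circuit. By Theorem \ref{thm:transfer}, it remains to show that the scores are essential.

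Suppose that $\delta=\delta_\lambda$ vanishes on the outputs. Let $\lambda_{kij}$ be the coordinate of $\lambda$ that belongs to $S_k[i,j]$, and let $F$ be generated over $\R(X)$ by the features. Lemma \ref{lem:softmax} applies to each row $i$ and gives
\[
\delta S_k[i,j]+\lambda_{kij}=0.
\]
The derivation $\delta$ multiplies each feature by a rational constant. Hence $\delta S_k[i,j]$ is a quadratic form in the features with rational coefficients. Since the features are algebraically independent, the constant term $\lambda_{kij}$ must be zero.
\end{proof}

\section{Lower Bounds for Linear Embedding Maps}

Call an MLP $\Psi$ \emph{regular} if there is a nonzero polynomial $g$ with the following property: on each connected component of $\{g\ne0\}$, the map $\Psi$ agrees with a rational map whose Jacobian determinant is not identically zero. The identity is regular.

\begin{definition}\label{def:nondeg}
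Let $T$ have linear embedding maps, regular MLPs and head dimension $m<N$. For the heads of one layer, write $M_h=W_{Q,h}W_{K,h}^\top$ and $U_h=W_{V,h}W_{O,h}$. We call $T$ \emph{nondegenerate} if in every layer:
\begin{enumerate}
\item[(W1)] the $2H$ matrices $M_h,M_h^\top$ are linearly independent over $\Q$;
\item[(W2)] each $U_h$ is nonzero, and the rows of $U_1,\dots,U_H$ together span $\R^d$;
\item[(W3)] $I+\sum_hU_h$ is invertible.
\end{enumerate}
We say that $T$ has \emph{separate heads} if in every layer:
\begin{enumerate}
\item[(W4)] the $d\times Hm$ matrices $(W_{Q,1}\ \cdots\ W_{Q,H})$ and $(W_{K,1}\ \cdots\ W_{K,H})$ have rank $Hm$.
\end{enumerate}
\end{definition}

\begin{theorem}[Formal Theorem \ref{thm:linear-intro}]\label{thm:linear}
Let $T$ be nondegenerate, and let $\cC$ be an eAC that computes $T$ locally.
\begin{enumerate}
\item We have $\tau(\cC)\ge LHN(N-1)$. Equality holds for some $\cC$.
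\item If $T$ has separate heads and $m\le N/8$, then $\mu(\cC)\ge\frac1{64}LH\,\MM(N,m)$.
\end{enumerate}
\end{theorem}

If $d=O(N)$ and there are no MLPs, each head can be evaluated with $O(1)$ matrix products of shape $N\times N\times m$, up to permuting dimensions. Part 2 is then tight. The next proposition shows that the hypotheses are mild, and it gives a tight example for every $H$. It is proved in Appendix \ref{app:omitted}.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item If $2\le m\le d\le Hm$, then (W1)--(W3) hold for almost all weights. So does (W4) if $d=Hm$. The residual MLP $y\mapsto y+\mathrm{ReLU}(yW_1+b_1)W_2+b_2$ is regular for almost all weights.
\item Let $2\le m=N^a=O(N)$. There is a transformer with concatenation aggregation, no MLPs and the same $0/1$ weights in all layers whose eAC complexity is $\Omega(LHN^{\omega(1,a,1)})$ and at most $LHN^{\omega(1,a,1)+o(1)}$.
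\end{enumerate}
\end{proposition}

Theorem \ref{thm:linear} follows from two lemmas about a nondegenerate transformer $T$.

\begin{lemma}\label{lem:indep}
Every ball contains a smaller ball on which the following hold.
\begin{enumerate}
\item Evaluating $T$ layer by layer through \eqref{eq:head} is a reference circuit $\cR$, whose $\exp$ gates have the $LHN(N-1)$ scores as arguments.
\item The entries of $X^{(0)},\dots,X^{(L)}$ are algebraically independent over $\R$.
\item For each $\ell$, the entries of $Y^{(\ell)}$ are algebraic over $\R(X^{(\ell)})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:essential}
Every score is essential in $\cR$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:linear} assuming Lemmas \ref{lem:indep} and \ref{lem:essential}]
Shrink the ball of $\cC$ as in Lemma \ref{lem:indep}. By Theorem \ref{thm:transfer}, all scores lie in $A(\cC)$. They are independent modulo constants, so $\tau(\cC)\ge LHN(N-1)$. The circuit $\cR$ attains this bound.

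For part 2, let $\cG$ be $\cC$ followed by $\cR$, and let $E=E(\cG)$. By Lemma \ref{lem:hessian}, the Hessians of all scores lie in a space $\Sigma$ spanned by at most $2\mu(\cC)$ matrices of rank at most one.

Choose disjoint sets $\mathcal I,\mathcal J\subseteq[N-1]$, each of size $n'=\lfloor(N-1)/2\rfloor$. By Lemma \ref{lem:indep}, the entries of the rows $X^{(\ell-1)}[i]$ and $\bar X^{(\ell-1)}[j]$, for $\ell\in[L]$, $i\in\mathcal I$ and $j\in\mathcal J$, are algebraically independent. By (W4), so are the elements
\[
Q_k[i,t],\quad\bar K_k[j,t]\qquad(k\in[L]\times[H],\ i\in\mathcal I,\ j\in\mathcal J,\ t\in[m]).
\]
Hence their gradients are linearly independent over $E$. Let $\cA$ be spanned by the $\nabla Q_k[i,t]$, and $\cB$ by the $\nabla\bar K_k[j,t]$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:score-hessian}
\nabla^2S_k[i,j]=\sum_t\Bigl(\nabla Q_k[i,t]\circ\nabla\bar K_k[j,t]
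+Q_k[i,t]\,\nabla^2\bar K_k[j,t]+\bar K_k[j,t]\,\nabla^2Q_k[i,t]\Bigr).
\end{equation}

We remove the last two terms by taking linear combinations. Put $n=n'-m$. Since $Q_k$ and $\bar K_k$ have only $m$ columns, there are $n\times n'$ matrices $\Pi_k,\Pi'_k$ over $E$, of rank $n$, with
\[
\sum_{i\in\mathcal I}\Pi_k[\alpha,i]\,Q_k[i]=0,\qquad
\sum_{j\in\mathcal J}\Pi'_k[\beta,j]\,\bar K_k[j]=0\qquad(\alpha,\beta\in[n]).
\]
Define
\[
y_{k\alpha t}=\sum_{i\in\mathcal I}\Pi_k[\alpha,i]\,\nabla Q_k[i,t]\in\cA,\qquad
z_{k\beta t}=\sum_{j\in\mathcal J}\Pi'_k[\beta,j]\,\nabla\bar K_k[j,t]\in\cB.
\]
Each of these two families is linearly independent, because $\Pi_k$ and $\Pi'_k$ have rank $n$. Multiply \eqref{eq:score-hessian} by $\Pi_k[\alpha,i]\Pi'_k[\beta,j]$ and sum over $i\in\mathcal I$ and $j\in\mathcal J$. The last two terms vanish, and we obtain
\[
\sum_ty_{k\alpha t}\circ z_{k\beta t}\in\Sigma.
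\]
Lemma \ref{lem:extract} now gives $2\mu(\cC)\ge R(LH\odot\langle n,m,n\rangle)$.

Finally, $1\le m\le N/8$ implies $n\ge N/2-1-N/8\ge N/4$. By Lemma \ref{lem:asi}, the rank is at least $LH\,\MM(N,m)/32$.
\end{proof}

In the two remaining proofs, $F_\ell$ is the field generated over $\R(X^{(0)})$ by the exponentials of the scores in the first $\ell$ layers.

\begin{proof}[Proof of Lemma \ref{lem:indep}]
We prove the three statements for the first $\ell$ layers, by induction on $\ell$. The case $\ell=0$ is trivial. Assume them for $\ell-1$. In particular, the entries of $X^{(0)},\dots,X^{(\ell-1)}$ lie in $F_{\ell-1}$.

\emph{The scores.} The scores of a layer are quadratic forms in the input to that layer, and the entries of $X^{(0)},\dots,X^{(\ell-1)}$ are algebraically independent. So if a rational combination of scores from the first $\ell$ layers is constant, then the part coming from each layer is zero.

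Consider one such part, $\sum_{h,i,j}c_{hij}S_h[i,j]=0$, and let $X$ be the input to its layer. Put $c_{hiN}=-\sum_{j<N}c_{hij}$. The relation becomes
\[
\sum_{h}\sum_{i,j\in[N]}c_{hij}\,X[i]\,M_h\,X[j]^\top=0.
\]
For $i\ne j$, the terms bilinear in $X[i]$ and $X[j]$ give $\sum_h(c_{hij}M_h+c_{hji}M_h^\top)=0$. By (W1), $c_{hij}=0$ for all $i\ne j$. Since $\sum_{j\in[N]}c_{hij}=0$, also $c_{hii}=0$.

Thus the scores of the first $\ell$ layers are independent modulo constants. By Lemma \ref{lem:structure}, the entries $P_h[i,j]$ of layer $\ell$ are algebraically independent over $F_{\ell-1}$.

\emph{The attention output.} Let $X=X^{(\ell-1)}$. By \eqref{eq:head},
\[
Y^{(\ell)}[i]=X[i]+X[N]\sum_hU_h+\sum_h\sum_{j<N}P_h[i,j]\,\bar X[j]\,U_h.
\]
This is an affine function, over $F_{\ell-1}$, of the indeterminates $P_h[i,j]$. Different rows $i$ use different indeterminates.

The entries of $\bar X$ are algebraically independent, and $\rank U_h\le m\le N-1$. Hence $\bar XU_h$ has the same rank as $U_h$, and so the same row space over $F_{\ell-1}$. By (W2), the affine function is surjective. Therefore the entries of $Y^{(\ell)}$ are algebraically independent over $F_{\ell-1}$.

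\emph{The MLP.} No nonzero real polynomial vanishes identically on a row of $Y^{(\ell)}$. We can therefore shrink the ball so that, on each row, $\Psi_\ell$ is given by one rational map whose denominators do not vanish. The Jacobian determinant of this map is not identically zero, so its $d$ components are algebraically independent. Consequently $Y^{(\ell)}[i]$ is algebraic over $\R(X^{(\ell)}[i])$.

It follows that the entries of $X^{(\ell)}$ are also algebraically independent over $F_{\ell-1}$. This field contains the entries of $X^{(0)},\dots,X^{(\ell-1)}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:essential}]
Let $\delta=\delta_\lambda$ satisfy $\delta X^{(L)}=0$. We show that if $\delta X^{(\ell)}=0$, then $\delta X^{(\ell-1)}=0$ and $\lambda$ is zero on the scores of layer $\ell$. Downward induction then gives $\lambda=0$.

By part 3 of Lemma \ref{lem:indep}, $\delta Y^{(\ell)}=0$. Let $X=X^{(\ell-1)}$. We apply Lemma \ref{lem:softmax} to each row $i$, with the heads of layer $\ell$ and $F=F_{\ell-1}$. The rows $\bar V_h[j]=\bar X[j]U_h$ are nonzero, because $U_h\ne0$ and the entries of $\bar X$ are algebraically independent. We obtain
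\[
\delta S_h[i,j]+\lambda_{hij}=0\qquad\text{and}\qquad\delta X[i]+\delta X[N]\sum_hU_h=0.
\]
For $i=N$, the second equation and (W3) give $\delta X[N]=0$. The same equation then gives $\delta X[i]=0$ for all $i$. The scores of layer $\ell$ are real polynomials in $X$, so $\delta S_h[i,j]=0$. The first equation now gives $\lambda_{hij}=0$.
\end{proof}

\section{Discussion and Open Questions}

Theorem \ref{thm:sum} determines the worst-case eAC complexity of transformers in every dimension, up to a factor $N^{o(1)}$. Theorem \ref{thm:linear} shows that the same complexity is typical of the usual architecture, even after the weights have been preprocessed. Three questions remain.

First, our arguments give nothing for approximate computation, and the algorithms of \cite{AS23,HC26} show that the bounds fail there in some regimes. In particular, we do not settle the question in \cite{SXYY26} about lower bounds on the Word-RAM. How must the size of an eAC grow as the permitted error tends to zero?

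Second, consider linear heads with summation aggregation, fixed weights, $m=N^a$ and $H=N^b$. Theorem \ref{thm:linear} and Proposition \ref{prop:amortize} show that the complexity is $LHN^{2+o(1)}$ for almost all weights when $a\le(1+b)/(2+b)$. Is the upper bound of Proposition \ref{prop:amortize} also tight for larger $a$?

Third, Theorem \ref{thm:linear} does not cover causal masks, normalization layers or MLPs with transcendental activations. Theorem \ref{thm:transfer} gives a possible route to these cases, since it reduces the count of transcendental gates to a calculation on one fixed circuit.

\appendix

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma \ref{lem:asi}]
Let $t=\langle n,m',n\rangle$ and $\rho=R(\kappa\odot t)$, so that $\rho\ge\kappa$. For every $j\ge0$,
\[
R(\kappa\odot t^{\otimes(j+1)})\le R(\rho\odot t^{\otimes j})\le\lceil\rho/\kappa\rceil\,R(\kappa\odot t^{\otimes j}).
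\]
Hence $\tilde R(t)\le\lceil\rho/\kappa\rceil\le2\rho/\kappa$. The tensor $\langle N,m,N\rangle$ is a restriction of
\[
t\otimes\langle\lceil N/n\rceil,\lceil m/m'\rceil,\lceil N/n\rceil\rangle,
\]
so $\MM(N,m)\le\lceil N/n\rceil^2\lceil m/m'\rceil\,\tilde R(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
Let $E_{12}$ denote the matrix unit in position $(1,2)$, of the appropriate size.

\emph{Part 1.} Fix rational numbers $c_h,c'_h$, not all zero. Then $\sum_h(c_hM_h+c'_hM_h^\top)$ is a nonzero polynomial map of the weights. To see this, take $M_h=E_{12}$ for one $h$ with $(c_h,c'_h)\ne(0,0)$, and set the other heads to zero. So (W1) fails only on a countable union of null sets.

Conditions (W2)--(W4) are maximal-rank conditions. Each can be met in the stated range of dimensions, so each fails only on a proper algebraic subset.

The ReLU MLP is affine on each region of a hyperplane arrangement. Its linear part there is $I+W_1\Delta W_2$, for one of finitely many diagonal $0/1$ matrices $\Delta$. Each of these determinants is a polynomial in the weights that equals $1$ at $W_2=0$.

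\emph{Part 2.} Suppose first that $m\le N/8$. Let $J_h\in\{0,1\}^{Hm\times m}$ select the $h$-th block of coordinates. In every layer take
\[
W_{Q,h}=W_{V,h}=J_h,\qquad W_{K,h}=J_h(I+E_{12}),\qquad W_{O,h}=J_h^\top.
\]
Then $M_h$ is zero outside the $h$-th diagonal block, where it equals $I+E_{12}^\top$. This gives (W1). Also $\sum_hU_h=I$, which gives (W2) and (W3), and (W4) is immediate. Theorem \ref{thm:linear} gives the lower bound. The embedding maps cost $O(Nm)$ per head, which gives the upper bound.

Now suppose that $N/8<m=O(N)$. We may assume $N\ge16$. Take the same construction with head dimension $m_0=\lfloor N/8\rfloor$, and pad each block with unused coordinates. Fixing the unused inputs turns a circuit for the padded transformer into one for the original. Finally, $\MM(N,m)\le\lceil m/m_0\rceil\,\MM(N,m_0)=O(\MM(N,m_0))$.
\end{proof}

\section{Head Aggregation}\label{app:aggregation}

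With summation aggregation, all linear heads of a layer read the same $m$ columns, and their matrix products can be merged. To evaluate the resulting exponent, we use two bounds of Uzna\'nski \cite[Theorem 1.1 and Corollary 1.2]{Uzn26}:
\begin{itemize}
\item $\omega(\alpha,\beta,\gamma)=\alpha+\beta$ if $\alpha\ge\beta\ge\gamma\ge0$ and $\gamma\le\alpha\beta/(\alpha+\beta)$;
\item $\omega(1,\gamma,1)\le1+\gamma+1/(4\gamma)$ if $\gamma\ge1/2$.
\end{itemize}

\begin{proposition}\label{prop:amortize}
Let $T$ have linear embedding maps with fixed weights, no MLPs, $d=m=N^a$ and $H=N^b$, where $0\le a\le1$ and $b\ge0$. Then $T$ has an eAC of size $LN^{\omega(1+b,1,a)+o(1)}$. This is $LHN^{2+o(1)}$ if $a\le(1+b)/(2+b)$, and it is always at most $LHN^{2+1/(4+4b)+o(1)}$.
\end{proposition}

\begin{proof}
Precompute the matrices $M_h$ and $U_h$ of Definition \ref{def:nondeg}. A layer with input $X$ is evaluated as follows.
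\begin{enumerate}
\item Compute all $XM_h$ with one $N\times m\times Hm$ product.
\item Stack the results and multiply by $X^\top$. This is an $HN\times m\times N$ product.
\item Compute $G_h=\sm(XM_hX^\top)$ for all $h$, with $O(HN^2)$ gates.
\item Stack the $G_h$ and multiply by $X$. This is an $HN\times N\times m$ product.
\item Compute $\sum_h(G_hX)U_h$ with one $N\times Hm\times m$ product, and add $X$.
\end{enumerate}
Up to permuting dimensions, each product fits in the shape $HN\times N\times m$. The two estimates follow from the quoted bounds, the second with $\gamma=1+b$.
\end{proof}

Consequently, if $\omega(1,a,1)>2$ and $b$ is large, the bound on $\mu$ in Theorem \ref{thm:sum} fails for linear embedding maps with fixed weights. For $a<1$ it fails even when the weights are inputs. Forming the $M_h$ and $U_h$ then costs $LHN^{a\omega+o(1)}$, and symmetry and convexity give $a\omega<(2+a)\omega/3\le\omega(1,a,1)$.

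\end{document}
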